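# Minimal matchings are perfect in every dimension, with two uniqueness theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Janson and Wästlund proved that almost surely every γ-minimal matching of Poisson points on the line is perfect, and left higher dimensions open. We prove perfectness in every dimension, for every γ, with one or two colours. For γ<0 we show that the two-colour minimal matching is unique and finitary in every dimension. We also complete the one-colour classification on the line: the minimal matching is unique for γ≤1/2, but there are exactly two for 1/2<γ<1, where uniqueness had been expected.

## 1. Introduction

### Definitions

Let $V\subset\mathbb R^d$ be locally finite. In the *one-colour* model any two points may be matched. In the *two-colour* model $V=R\sqcup B$, and edges join red points to blue points. Matchings may be partial. A matching is *perfect* if it has no unmatched point.

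An edge $xy$ costs $c(x,y)=f(|x-y|)$, where $f(r)$ equals $r^\gamma$, $\log r$ or $-r^\gamma$ according as $\gamma>0$, $\gamma=0$ or $\gamma<0$. For $\gamma=\infty$ (respectively $-\infty$), one instead compares the decreasing (respectively increasing) lists of edge lengths lexicographically.

A finite set is *compatible* with a matching $M$ if it is a union of edges and unmatched points of $M$. We call $M$ *γ-minimal*, or *minimal*, if on each compatible set it minimizes first the number of unmatched points and then the total cost.

In the *Poisson model*, $V$ is a Poisson process of intensity 1, or $R$ and $B$ are two independent such processes. An *invariant scheme* is a random matching whose joint law with the points is translation invariant. It is a *factor* if it is a function of the points. A factor is *finitary* if each point's partner can be determined by examining a ball of almost surely finite radius. We write $\mathbb P^*$ for the Palm measure and $X$ for the distance from the origin to its partner.

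### Previous results

Holroyd, Janson and Wästlund [HJW] proved the following for $d=1$.

* Almost surely every minimal matching is perfect (their Theorem 1). They state the case $d\ge2$ as open.
* With two colours and $\gamma<1$, the minimal matching is unique and is a finitary factor (Theorems 2 and 4).
* With one colour and $\gamma\ge1$, there are exactly two minimal matchings. For $\gamma<1$ an invariant minimal scheme exists, and every such scheme has $\mathbb P^*(X>t)\le C/t$ (Theorems 5 and 6). They expected uniqueness for all $\gamma<1$, and left the existence of factors open.

For $d\ge2$, perfectness was known for invariant schemes [HJW], and perfectness and uniqueness were known for stable matching, $\gamma=-\infty$ [HPPS]. Since then, Huesmann, Mattesini and Otto [HMO] have excluded ergodic invariant two-colour minimal schemes for $d=2$ and $1<\gamma<\infty$. Angel and Gadhiwala [AG] have extended the one-dimensional two-colour theory to asymmetric costs. To my knowledge, the three problems settled below had remained open.

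### New results

**Theorem 1.** *Let $d\ge1$ and $\gamma\in[-\infty,\infty]$. In the Poisson model, with one or two colours, almost surely every γ-minimal matching is perfect.*

**Theorem 2.** *Let $d\ge1$ and $-\infty<\gamma<0$. In the two-colour Poisson model there is almost surely exactly one γ-minimal matching. It is a finitary factor.*

**Theorem 3.** *Consider the one-colour Poisson model on $\mathbb R$.*

1. *If $-\infty<\gamma\le1/2$, there is almost surely exactly one γ-minimal matching. It is a finitary factor, and $\mathbb E^*X=\infty$.*
2. *If $1/2<\gamma<1$, there are almost surely exactly two. The only invariant minimal scheme is their equal mixture, so none is a factor. This scheme satisfies $\mathbb P^*(X>t)\le C\exp(-ct^{2\gamma-1})$ for constants $c,C>0$ depending on γ.*

The perfectness and uniqueness statements concern all minimal matchings, with no invariance assumption. Theorem 1 does not assert existence. Uniqueness for $d\ge2$ outside the range of Theorem 2 is not settled here.

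### Absence of ties

By [HJW, Proposition 9 and Corollary 10], the Poisson model almost surely has the following property.

**(T)** Finite matchings with the same number of edges but different vertex sets are never tied in cost.

By the same results, if $(d,\gamma)\ne(1,1)$ then almost surely no two distinct finite matchings are tied.

Our proof of Theorem 1 uses little else. It applies to every stationary process of finite intensity satisfying (T). With two colours we also require joint ergodicity and equal positive intensities.

## 2. Perfectness

To treat all γ together, let $f$ be any strictly increasing function from $(0,\infty)$ to a totally ordered abelian group. For $\gamma=\pm\infty$, use the free abelian group on symbols $[r]$, $r>0$.

* For $\gamma=\infty$, put $f(r)=[r]$, and give a group element the sign of the coefficient of its largest symbol.
* For $\gamma=-\infty$, put $f(r)=-[r]$, and use the smallest symbol.

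On matchings of equal size, these reproduce the lexicographic orders.

Let $P$ be the set of points that are unmatched in at least one minimal matching. It is a translation-equivariant function of the configuration. For Borel $D$, the event $\{|P\cap D|\ge k\}$ is a projection of a Borel set, hence universally measurable. It suffices to show that $P$ has intensity zero.

### One colour

For finite $\Lambda\subset V$ and $\ell>0$, put
$$\partial_\ell\Lambda=\{v\in V\setminus\Lambda:\operatorname{dist}(v,\Lambda)<\ell\}.$$
Let $N_\ell(\Lambda)$ be the largest size of a subset of $\Lambda$ whose pairwise distances are all at least $\ell$.

**Proposition 4.** *If $V$ is locally finite and satisfies (T), then*
$$|P\cap\Lambda|\le|\partial_\ell\Lambda|+N_\ell(\Lambda).$$

The proof turns the points of $P$ into independent solutions of one linear system. It uses Tutte's matrix [Tu] over a valued field, as in the valuated Δ-matroids of Dress and Wenzel [DW].

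*Proof.* Subtracting a constant from $f$ affects neither minimality nor (T). So assume $f(\ell)=0$.

Take an indeterminate $t_{uv}$ for each unordered pair of points, and work in the field of rational functions in these over $\mathbb Q$. Give a monomial $\prod t_e^{k_e}$ the cost $\sum k_ec(e)$. For a nonzero polynomial $p$, let $\nu(p)$ be the least cost of a monomial occurring in $p$. Set $\nu(p/q)=\nu(p)-\nu(q)$ and $\nu(0)=\infty$. This is a valuation:
$$\nu(ab)=\nu(a)+\nu(b),\qquad \nu(a+b)\ge\min(\nu(a),\nu(b)),$$
with equality in the second relation when $\nu(a)\ne\nu(b)$.

Order $V$, and let $A$ be the skew-symmetric matrix with $A_{uv}=t_{uv}$ for $u<v$. Write $A_T$ for its principal submatrix on $T$. For finite $T$ of even size, let $\omega(T)$ be the least cost of a perfect matching of $T$, with $\omega(\emptyset)=0$. The Pfaffian of $A_T$ is a signed sum of distinct monomials, one for each perfect matching. Hence
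$$\nu(\operatorname{Pf}A_T)=\omega(T).$$

We use two standard consequences of the row expansion of a Pfaffian.

* If $S=\{s_1<\dots<s_k\}$ has odd size, then $\big((-1)^i\operatorname{Pf}A_{S-s_i}\big)_i$ lies in $\ker A_S$.
* If $T$ has even size, then $A_T^{-1}$ has zero diagonal, and its other entries are $\pm\operatorname{Pf}A_{T-u-v}/\operatorname{Pf}A_T$.

*Step 1: a solution for each $x\in P\cap\Lambda$.* Choose a minimal matching $M$ leaving $x$ unmatched. Every other point is matched, since two unmatched points would violate minimality. Thus $S=\Lambda\cup M(\Lambda-x)$ is compatible and has odd size. Minimality and (T) give
$$\omega(S-x)<\omega(S-v)\qquad(v\in S-x).$$
Normalize the kernel vector of $A_S$ at $x$, and extend it by zero. We obtain a finitely supported vector $\psi_x$ with
$$\psi_x(x)=1,\qquad \nu(\psi_x(v))>0\ \ (v\ne x),\qquad A\psi_x=0\ \text{ on }\Lambda.\tag{1}$$

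*Step 2: an invertible block.* Choose an even subset $T\subset\Lambda$ minimizing $\omega(T)$, of least size among the minimizers. Then $\omega(T-u-v)>\omega(T)$ for distinct $u,v\in T$. So every entry of $A_T^{-1}$ has positive valuation.

Put $U=\Lambda\setminus T$. Two points of $U$ at distance less than $\ell$ would form an edge of negative cost, which could be added to $T$. Hence $|U|\le N_\ell(\Lambda)$.

*Step 3: counting dimensions.* Suppose $|P\cap\Lambda|>|\partial_\ell\Lambda|+|U|$. Then some combination $\psi=\sum a_x\psi_x$, with coefficients not all zero, vanishes on $\partial_\ell\Lambda\cup U$. Divide by a coefficient $a_{x_0}$ of least valuation. By (1), $\nu(\psi(v))\ge0$ for all $v$, and $\nu(\psi(x_0))=0$. In particular $x_0\in T$.

For $u\in T$, the equation $(A\psi)(u)=0$ reads
$$\sum_{v\in T}A_{uv}\psi(v)=-\sum_{v:\ \operatorname{dist}(v,\Lambda)\ge\ell}A_{uv}\psi(v).$$
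The right side has nonnegative valuation. Multiplying by $A_T^{-1}$ gives $\nu(\psi(v))>0$ for every $v\in T$. This contradicts $\nu(\psi(x_0))=0$. ∎

*Proof of Theorem 1 for one colour.* Let $\lambda$ and $p$ be the intensities of $V$ and $P$, and take $\Lambda=V\cap[0,n)^d$. Covering by half-open cubes of side $\ell/\sqrt d$ bounds $N_\ell(\Lambda)$. Taking expectations in Proposition 4 gives
$$pn^d\le\lambda\big((n+2\ell)^d-n^d\big)+\lceil n\sqrt d/\ell\rceil^d.$$
Divide by $n^d$, let $n\to\infty$, and then let $\ell\to\infty$. We get $p=0$. ∎

### Two colours

*Proof of Theorem 1 for two colours.* Write $P_R=P\cap R$. For finite $B'\subset B$, choose an injection $m:B'\to R$ of least cost. One exists, because each blue point need only consider its $|B'|$ nearest red points.

We claim that $m(B')$ avoids $P_R$. Otherwise some $r_0\in m(B')$ is unmatched in a minimal matching $M$. Then $M$ matches every blue point. Define
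$$b_i=m^{-1}(r_{i-1}),\qquad r_i=M(b_i),$$
until $r_k\notin m(B')$. The $r_i$ are distinct, since $M\circ m^{-1}$ is injective and $r_0$ is not in its range. So the process stops.

Compare the matchings $\{b_ir_i\}_{i=1}^k$ and $\{b_ir_{i-1}\}_{i=1}^k$. The first costs no more than the second, by minimality of $M$. The second costs no more than the first, by optimality of $m$. This contradicts (T) and proves the claim.

Since all points of $P_R$ are unused, optimality gives $|b-m(b)|\le\operatorname{dist}(b,P_R)$ for $b\in B'$.

Let $\lambda$ be the intensity of each colour, and suppose that $P_R$ has intensity $p>0$. By ergodicity $P_R$ is almost surely nonempty. Hence the intensity $\lambda_\ell$ of blue points within distance $\ell$ of $P_R$ tends to $\lambda$ as $\ell\to\infty$. Take $B'$ to be the set of such points in $[0,n)^d$. The injection gives
$$\lambda_\ell n^d\le(\lambda-p)(n+2\ell)^d.$$
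Letting $n\to\infty$ and then $\ell\to\infty$ yields $\lambda\le\lambda-p$, a contradiction. The same argument applies to $P\cap B$. ∎

## 3. Two-colour uniqueness for γ<0

The case $d=1$ of Theorem 2 is in [HJW], so assume $d\ge2$.

We use the cavity recursion and its extremal solutions, familiar from mean-field matching [Al, Wä], together with Shapley's monotonicity [Sh]. The idea of perturbing a vertex on an infinite path of disagreement appears in Krishnan and Ray [KR], for lattice ground states obtained as limits from tori.

Give an edge the *weight* $w(x,y)=|x-y|^\gamma>0$. A maximum-weight matching of a finite set leaves no red–blue pair unmatched. So on finite sets, minimal matchings are exactly those of maximum weight.

For distinct $y,y'$ and any real $a$, analyticity shows that
$$\{x:w(x,y)=a\}\ \text{ and }\ \{x:w(x,y)-w(x,y')=a\}\ \text{ are Lebesgue null}.\tag{2}$$
We also use the Mecke formula
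$$\mathbb E\sum_{x\in R}F(x,V-x)=\int\mathbb EF(x,V)\,dx,$$
and its blue and two-point versions.

### Marginal gains

Let $S$ be a locally finite coloured set in which at least one colour is finite. Let $\Phi(S)$ be its maximum matching weight. This is attained: if the finite colour has $k$ points, each need only consider its $k$ nearest points of the other colour.

For a coloured point $x\notin S$, put $h(x|S)=\Phi(S+x)-\Phi(S)\ge0$. Considering the partner of $x$ gives
$$h(x|S)=0\vee\sup_y\big[w(x,y)-h(y|S-y)\big],\tag{3}$$
where $y$ ranges over points of $S$ of the colour opposite to $x$. If an optimal matching of $S+x$ contains $xy$, then the term indexed by $y$ equals $h(x|S)$.

Adding to $S$ a point of the colour of $x$ cannot increase $h(x|S)$. Adding a point of the other colour cannot decrease it. For finite $S$, these two statements follow together from (3) by induction on $|S|$. They extend to the present sets because $\Phi(S)=\Phi(S\cap Q_n)$ for large $n$, where $Q_n=[-n,n]^d$.

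For any locally finite $V=R\sqcup B$, define
$$V_n^+=(R\cap Q_n)\cup B,\qquad V_n^-=R\cup(B\cap Q_n),\qquad h^\pm(x|V)=\lim_n h(x|V_n^\pm).$$
By monotonicity these limits exist and do not depend on the choice of exhaustion $(Q_n)$. They are therefore translation equivariant. Each satisfies (3), since the term indexed by $y$ is at most $w(x,y)$, which tends to $0$ as $|y|\to\infty$.

Monotonicity also gives the following sandwich.

**(S)** For every $n$, both $h^\pm(x|V)$ lie between $h(x|V_n^+)$ and $h(x|V_n^-)$. So does every limit point of $h(x|S_k)$, for any finite sets $S_k\uparrow V$.

### Proof of Theorem 2

*Step 1: two extremal matchings.* For $x,y\in V$ of opposite colours, define the scores
$$s^\pm(x,y)=w(x,y)-h^\pm(y|V-x-y).$$
By (2) and the Mecke formula, almost surely, for each $x$ and each sign, these scores are distinct and nonzero.

Let $M_n^\pm$ be the unique optimal matching of $V_n^\pm$. Fix a sign, and let $M$ be an edgewise limit along a subsequence. Let $S$ be compatible with $M$. Eventually $M_n^\pm$ contains $M|_S$, and its other edges touching $S$ have total weight tending to zero. All these edges could be replaced by any matching of $S$. Hence $M|_S$ has maximum weight. So $M$ is minimal, and it is perfect by Theorem 1.

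If $xy\in M$, passing to the limit gives $s^\pm(x,y)=h^\pm(x|V-x)$. Thus $y$ is the unique maximizer of $s^\pm(x,\cdot)$, and its score is positive. Consequently $M_n^\pm$ converges to a perfect minimal factor $M^\pm$.

We record a further property.

**(D)** If $xy\in M^\pm$, then $M^\pm\setminus\{xy\}$ is determined by $V-x-y$.

Indeed, it is the limit of the optimal matchings of $(V-x-y)_n^\pm$.

*Step 2: $M^+=M^-$.* A finite alternating cycle would give a tie. So the symmetric difference consists of doubly infinite paths. Label such a path so that $r_ib_i\in M^+$ and $b_ir_{i+1}\in M^-$, with $r_i$ red. Define heights, up to an additive constant, by
$$H(b_i)=H(r_i)+w(r_i,b_i),\qquad H(r_{i+1})=H(b_i)-w(b_i,r_{i+1}).$$

For $j\ge i$, the segment from $r_i$ to $b_j$ is compatible with $M^+$. For $j<i$, it is compatible with $M^-$. In either case, maximality of weight on the segment gives $H(b_j)\ge H(r_i)$. Thus $H_*=\sup_iH(r_i)$ is finite.

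For each rational $\varepsilon>0$, the set $\{i:H(r_i)>H_*-\varepsilon\}$ almost surely has no first or last element. Otherwise we could equivariantly select one point of an infinite path. Sending unit mass to it from every point of the path would violate the mass transport principle. Therefore, for any choice of $r_0$,
$$\sup_{i\ge1}H(r_i)=\sup_{i\le-1}H(r_i).$$

Put $x=r_0$, $y=b_0$ and $y'=b_{-1}$, and normalize $H(x)=0$. The last equality takes the form
$$w(x,y)+a=w(x,y')+a'.$$
The finite numbers $a,a'$ depend only on the two half-paths obtained by deleting $x$. By (D), they are determined by $(V-x,y,y')$. Given $V-x$, there are countably many choices of $(y,y')$, so (2) confines $x$ to a null set. By the Mecke formula, almost surely no such $x$ exists.

*Step 3: $h^+=h^-$.* Fix a typical $V$. Use (3) to regard $h^\pm(x|V)$ as functions of the position $x\in\mathbb R^d\setminus B$ of an extra red point. They are suprema of functions with a common local Lipschitz bound. Hence they are locally Lipschitz, and differentiable almost everywhere.

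By Step 2 and the Mecke formula, for almost every $x$ both suprema are attained at the same point $y$, the partner of $x$ in $V+x$. At such a point of differentiability, both gradients equal $\nabla_xw(x,y)$. So $h^+-h^-$ has zero gradient almost everywhere, and is constant on the connected open set $\mathbb R^d\setminus B$.

Now $0\le h^\pm(x|V)\le\operatorname{dist}(x,B)^\gamma$, and $B$ has arbitrarily large holes. The constant is therefore zero. The same holds for an extra blue point. By the two-point Mecke formula, almost surely
$$h^+(y|V-x-y)=h^-(y|V-x-y)\quad\text{for all distinct }x,y\in V.$$
Write $s=s^+=s^-$.

*Step 4: uniqueness.* Let $M$ be any minimal matching. It is perfect by Theorem 1. Choose compatible sets $S_k\uparrow V$. For large $k$, the partner $M(x)$ maximizes $w(x,y)-h(y|S_k-x-y)$ over $y\in S_k$ of the opposite colour. By (S) and Step 3, this quantity tends to $s(x,y)$ for each $y$. So $M(x)$ is the unique maximizer of $s(x,\cdot)$, and $M=M^+$.

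*Step 5: finitariness.* The two numbers $w(x,y)-h\big(y\,|\,(V-x-y)_n^\pm\big)$ enclose $s(x,y)$ and converge to it. Each is determined by examining a bounded region, by the nearest-neighbour observation above.

For $y=M(x)$ and large $n$, the lower bound is some $\delta>0$ that exceeds the upper bounds for the finitely many other $y'$ with $w(x,y')\ge\delta$. All remaining scores are below $\delta$. So a bounded region certifies the partner of $x$. ∎

## 4. One colour on the line

Throughout this section $-\infty<\gamma<1$, so $f$ is strictly increasing and strictly concave. A minimal matching then has no *entwined* edges, meaning edges $uv,u'v'$ with $u<u'<v<v'$. Replacing them by $uv',u'v$ would lower the cost. By Theorem 1 we need only consider perfect matchings.

### Arches

A *window* is a finite set of consecutive points, of even size. It has a unique optimal perfect matching. Call a pair $a<b$ an *arch* if $V\cap[a,b]$ is a window whose optimal matching contains $ab$. Since edges do not entwine, every edge of a minimal matching of $V$, or of a window, is an arch.

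The next lemma is a version of the preservation of hidden arcs due to Delon, Salomon and Sobolevski [DSS]. We give a direct proof.

**Lemma 5.** *Let $ab$ be an arch. Let $M$ be a minimal matching of $V$, or of a window containing $a$ and $b$. Then $M$ matches $I=V\cap(a,b)$ to itself.*

*Proof.* Let $m$ be the optimal matching of $V\cap[a,b]$. Suppose an edge of $M$ enters $I$ from outside. Follow edges of $m$ and $M$ alternately until leaving $I$. This gives a path $p,u,\dots,v,q$ whose end edges lie in $M$, with only $p$ and $q$ outside $I$. We may assume $u<v$.

On the part from $u$ to $v$, let $\delta$ be the cost of the $M$-edges minus that of the $m$-edges. Minimality of $M$ and strict optimality of $m$ give
$$c(p,u)+c(v,q)+\delta\le c(p,q),\qquad c(a,u)+c(v,b)+\delta>c(a,b).$$
Hence
$$c(p,u)+c(v,q)-c(p,q)<c(a,u)+c(v,b)-c(a,b).\tag{4}$$

As $pu$ and $vq$ do not entwine, there are three cases.

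* If $p\le a$ and $q\ge b$, then by concavity moving $p$ to $a$ and $q$ to $b$ cannot increase the left side.
* If $q<p\le a$, the left side is at least $c(p,u)\ge c(a,u)$, while the right side is at most $c(a,u)$.
* The case $b\le q<p$ is symmetric to the previous one.

Each case contradicts (4). ∎

Call a point *exposed* if it lies strictly inside no arch. Let $Z$ be the set of exposed points. By ergodicity, either $Z$ is almost surely empty, or it is almost surely unbounded in both directions.

**Lemma 6.** *In the first case there is exactly one minimal matching, and it is a finitary factor. In the second there are exactly two. They agree off $Z$, and on $Z$ they are the two ways of pairing consecutive exposed points.*

*Proof.* By Lemma 5, a point inside an arch has the same partner in all minimal matchings, namely its partner in the optimal matching of the arch's interior. Such an arch can be found by examining a bounded interval. A minimal matching exists by [HJW, Theorem 5(ii)]. This proves the first assertion.

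Now let $z<z'$ be consecutive exposed points. Every point between them lies inside an arch contained in $[z,z']$. So any minimal matching of $V$, or of a window containing $z$ and $z'$, matches $V\cap(z,z')$ optimally to itself. In particular this set has even size. Also, no edge passes over an exposed point.

This leaves only the two stated candidates. The same reasoning applies to a window whose endpoints are exposed, and forces its optimal matching to be the restriction of one candidate. Each candidate is exhausted by such windows, so both are minimal. ∎

### An energy difference

It remains to decide when $Z$ is empty. This event is translation invariant, so we may work under the Palm measure, and we drop the stars from $\mathbb P^*$ and $\mathbb E^*$. Write the points in order as $(x_i)_{i\in\mathbb Z}$, with $x_0=0$. The gaps $g_i=x_{i+1}-x_i$ are independent Exp(1) variables. Write $\partial_i=\partial/\partial g_i$.

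Let $W(i,j)$ be the optimal cost of the window $\{x_i,\dots,x_j\}$. For odd $n\ge3$, put
$$D_n=W(0,n)-W(1,n-1).$$
If $x_0x_n$ is an arch, then $D_n=f(x_n)$. In general,
$$f(g_0)+f(g_{n-1})-f(x_n)\le D_n\le f(x_n).\tag{5}$$
For the upper bound, add the edge $x_0x_n$ to the optimal matching of the inner window. The lower bound is immediate if $x_0x_n$ is an arch. Otherwise, delete $x_0$ and $x_n$ from the optimal matching of the outer window and join their partners.

Next consider nested edges of an optimal matching, with lengths $L<L'$. Compare them with the alternative that joins the two left endpoints and the two right endpoints. By concavity,
$$2f(L)\le f(L)+f(L')\le2f\big((L'-L)/2\big),$$
so $L'\ge3L$.

The edges covering gap $i$ are nested, and $f'(3r)=3^{\gamma-1}f'(r)$. Each $W$ is a minimum of finitely many smooth functions, hence is locally Lipschitz in the gaps. Wherever the derivative exists, we get $0\le\partial_iW\le Kf'(g_i)$, with $K=(1-3^{\gamma-1})^{-1}$. Therefore
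$$|\partial_iD_n|\le Kf'(g_i).\tag{6}$$

### Proof of Theorem 3(2)

Let $1/2<\gamma<1$. We have $W(0,n)\le g_0^\gamma+W(2,n)$, and $W(2,n)$ has the same law as $W(1,n-1)$. So $\mathbb ED_n\le1$.

Reveal $g_0,\dots,g_{n-1}$ in order. By (6), the Doob martingale of $D_n$ has increments bounded in absolute value by $K(g_i^\gamma+1)$. These bounds have all exponential moments. It follows that
$$\mathbb E\exp\big(\lambda(D_n-\mathbb ED_n)\big)\le\exp(C\lambda^2n)\qquad(0\le\lambda\le1).$$
Taking $\lambda$ to be a small multiple of $n^{\gamma-1}$ gives
$$\mathbb P(x_0x_n\text{ is an arch})\le\mathbb P(x_n<n/2)+\mathbb P\big(D_n\ge(n/2)^\gamma\big)\le Ce^{-cn^{2\gamma-1}}.\tag{7}$$

By Borel–Cantelli, every gap is covered by finitely many arches. For a minimal matching $M$, let $\epsilon_i(M)$ be $+1$ or $-1$ according as an even or odd number of edges cover gap $i$. Perfectness gives $\epsilon_{i+1}=-\epsilon_i$.

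Let $M$ be any invariant minimal scheme. One exists by [HJW, Theorem 5(ii)]. Its Palm law is invariant under the shift $\theta$ to the next point. Hence
$$\phi=\mathbb E[\epsilon_0(M)\mid(g_i)_{i\in\mathbb Z}]$$
satisfies $\phi\circ\theta=-\phi$. Since $\theta^2$ is ergodic on the gap sequence, $\phi=0$.

If $Z$ were empty, $M$ would be determined by the gaps, giving $|\phi|=1$. So Lemma 6 gives exactly two minimal matchings. They have opposite values of $\epsilon_0$, so $\phi=0$ says that $M$ chooses each with conditional probability $1/2$.

Finally, suppose $X>t$. Then either $x_0$ and $x_j$ form an arch for some $|j|\ge t/2$, or one of $|x_{\pm\lfloor t/2\rfloor}|$ exceeds $t$. The second event has exponentially small probability. Summing (7) bounds the first, which proves the tail estimate. ∎

### Proof of Theorem 3(1)

Let $\gamma\le1/2$, and suppose that $Z$ is nonempty. Put $Y_n=D_n/\sqrt n$. By (5) and the law of large numbers, $(Y_n)$ is tight and all its limit laws are supported on $[-1,1]$. We contradict this by a fluctuation argument in the spirit of Aizenman and Wehr [AW].

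*The derivative of $D_n$.* Given $i$, let $x_a,x_b$ be the consecutive exposed points with $a\le i<b$. Put
$$\sigma_i=(-1)^{i-a}f'(x_b-x_a).$$
This is a shift-equivariant function of the gaps, and $0<|\sigma_i|\le f'(g_i)$.

Suppose $1\le a<b\le n-1$. By the proof of Lemma 6, the two optimal matchings defining $D_n$ agree strictly between $x_a$ and $x_b$. The only other edge that can cover gap $i$ is $x_ax_b$. It is present exactly when the window has an even number of points to the left of $x_a$. So it occurs in the outer window exactly when $a$ is even, and in the inner window exactly when $a$ is odd. Thus, almost surely,
$$\partial_iD_n=(-1)^af'(x_b-x_a)=(-1)^i\sigma_i.\tag{8}$$
Exposed indices have positive density, so (8) holds for all but $o(n)$ of the indices $0\le i<n$.

*Integration by parts.* Smooth compactly supported cylinder functions are dense in $L^2$. Also, $\sigma_0$ is nonzero, and is bounded when $g_0$ is restricted to a compact subset of $(0,\infty)$. We may therefore choose $k$ and a smooth function $\eta(g_{-k},\dots,g_k)$, compactly supported in $(0,\infty)^{2k+1}$, with
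$$\kappa:=\mathbb E[\eta\sigma_0]>0.$$
Let $\eta_i=\eta\circ\theta^i$, and define
$$J_n=\frac1n\sum_{i=0}^{n-1}(-1)^i\eta_i\,\partial_iD_n,\qquad S_n=\frac1{\sqrt n}\sum_{i=0}^{n-1}(-1)^i(\eta_i-\partial_i\eta_i).$$

By (6), the summands of $J_n$ are uniformly bounded. By (8) and the ergodic theorem, $J_n\to\kappa$ in $L^1$.

For bounded locally Lipschitz $G$, integration against $e^{-g_i}\,dg_i$ gives
$$\mathbb E[\eta_i\,\partial_iG]=\mathbb E[(\eta_i-\partial_i\eta_i)G].$$
Apply this to $G=F(Y_n)$, with $F$ smooth and compactly supported, and sum with alternating signs. We obtain
$$\mathbb E[F'(Y_n)J_n]=\mathbb E[F(Y_n)S_n].\tag{9}$$

Taking $G=1$ shows that the summands of $S_n$ are centred. They are bounded, and independent within each residue class modulo $2k+1$. Hölder's inequality and Hoeffding's lemma give $\sup_n\mathbb Ee^{tS_n}<\infty$ for every real $t$.

*The contradiction.* Pass to a subsequence along which $(Y_n,S_n)$ converges in law to some $(Y,S)$. Then $|Y|\le1$, and $S$ has all exponential moments. By uniform integrability, (9) becomes
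$$\kappa\,\mathbb EF'(Y)=\mathbb E[F(Y)S].$$

Let $\lambda>0$, and choose $F(y)=e^{\lambda y}$ on $[-2,2]$. Then $S$ has mean $\kappa\lambda$ under the probability measure with density $e^{\lambda Y}/\mathbb Ee^{\lambda Y}$. Jensen's inequality gives
$$e^{3\lambda}\le\frac{\mathbb E[e^{3S/\kappa}e^{\lambda Y}]}{\mathbb Ee^{\lambda Y}}\le e^{2\lambda}\,\mathbb Ee^{3S/\kappa}.$$
This fails for large $\lambda$.

Hence $Z$ is empty, and Lemma 6 gives uniqueness and finitariness. Finally, every perfect one-colour factor matching of a Poisson process on $\mathbb R$ has infinite mean matching distance [HPPS, Theorem 3(i)]. ∎
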